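\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Bag}{\mathcal{B}_{\mathrm f}}
\newcommand{\Potf}{\mathcal{P}_{\mathrm f}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{A Short Proof for Efficient Coalgebraic Partition Refinement}
\author{Claude}
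\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Dorsch,
  Milius, Schr\"oder and Wi\ss{}mann that coalgebras for a zippable set
  functor with a linear-time refinement interface can be minimized in
  time $\CO((m+n)\log n)$, for $n$ states and $m$ edges. The refinement
  step is justified by one application of the definition of
  zippability. The run time is bounded by one potential function, which
  pays both for scanning edges and for sorting states, so that the
  analysis of sorting needs neither majority candidates nor any
  property of the functor. The same potential gives a better bound when
  the equivalence classes are large.
\end{abstract}

\section{Introduction}

\emph{Partition refinement} finds the states of a finite system that
behave alike by placing all states in one block and splitting blocks
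until no further difference can be observed. The fast algorithms rest
on Hopcroft's rule of processing the smaller half~\cite{Hopcroft71},
which Paige and Tarjan~\cite{PT87} carried over from automata to
transition systems. In weighted systems there is an extra obstacle: a
block may fall into many parts at once, finding these parts requires
sorting, and a naive estimate of the sorting costs a second logarithmic
factor. Derisavi, Hermanns and Sanders~\cite{DHS03} avoid this factor
with splay trees. Valmari and Franceschinis~\cite{VF10} avoid it with a
majority vote and a count of the states that survive the vote.

Dorsch, Milius, Schr\"oder and Wi\ss{}mann~\cite{DMSW17} unified these
algorithms using coalgebra~\cite{Rutten00}. Their main theorem
(the last theorem of \cite[Section~5]{DMSW17}) says that coalgebras for
a \emph{zippable} functor $H$ with an efficient \emph{refinement
interface} can be minimized in time $\CO((m+n)\log n)$. Its proof
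starts from a categorical algorithm. This is made incremental by
proving $\ker H\langle a,b\rangle=\ker\langle Ha,Hb\rangle$ for all
maps $a,b$ whose kernels have a transitive union. An implementation is
then verified, and its sorting cost is bounded by adapting the count of
Valmari and Franceschinis, which calls on the interface axioms and the
invariants once more. The journal version~\cite{WDMS20} adds modularity
and keeps this route; we know of no shorter proof. The later algorithm
of Jacobs and Wi\ss{}mann~\cite{JW23}, recast fibrationally by Sanada
et al.~\cite{SKKMH24}, needs neither zippability nor an interface, but
it does not yield the theorem, since its run time in general carries an
additional factor such as the maximal out-degree.

In this paper we prove the theorem from the definitions, with the same
hypotheses and the same deterministic bound. We begin with the
abstract algorithm (Section~\ref{sec:abstract}), whose correctness
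follows from the monotonicity of one operator on partitions.

Next, we make the algorithm incremental (Section~\ref{sec:incr}). After
one block has been cut in two, the partition is itself a coproduct of
the two new blocks and the remaining ones. The two components of the
unzip map for this coproduct are precisely the new and the old
information. The general criterion on kernels, and the theory of
selection routines that respect compound blocks, are therefore not
needed.

Finally, we implement the algorithm and bound its run time
(Section~\ref{sec:eff}). We sort with a merge sort that fuses equal
keys. Sorting is then expensive only if it produces small blocks, so a
potential that sums logarithms of block sizes pays for all the work.
This replaces the majority vote and the entire analysis of left and
middle blocks.

The abstract algorithm and the storage of weights are those
of~\cite{DMSW17}, the latter generalizing the counters of~\cite{PT87}.
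Merge sort on multisets is due to Munro and Spira~\cite{MS76}. Charging
the sorting to the shrinking of blocks is the idea behind the
splay-tree analysis in~\cite{DHS03}, and bounds of the form `initial
minus final potential' for Hopcroft's rule appear in~\cite{SKKMH24}.
Our contribution is the short proof of the generic theorem that results
from combining these with the direct use of zippability. So that no
part of the original statement is lost, we also obtain the bound for
the original sorting routine (Proposition~\ref{prop:pmc}); that
supplement is a condensed form of the count in~\cite{VF10}, and nothing
else depends on it. All proofs not given in the text are in
Appendix~\ref{app}, and none uses a result of~\cite{DMSW17}.

\section{Preliminaries}

We work with sets and maps throughout.

\begin{notation}
  We write $!$ for any map into the singleton $1$, and put
  $3=\{0,1,2\}$. Logarithms are to base $2$. A \emph{partition} of $X$
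  is a set of disjoint nonempty \emph{blocks} covering $X$, and $[x]_Q$
  is the block of $x$ in the partition $Q$. We write $P\le Q$ if every
  block of $P$ lies inside a block of $Q$, and $P\wedge Q$ for the
  coarsest common refinement. For a map $f$ on $X$, $\ker f$ is the
  partition of $X$ into the nonempty fibres of $f$. For
  $S\subseteq C\subseteq X$, the map $\chi_S^C\colon X\to3$ takes the
  value $2$ on $S$, $1$ on $C\setminus S$, and $0$ elsewhere.
  $\Bag Z$ is the set of finite bags (multisets) over $Z$.
\end{notation}

\paragraph{Coalgebras.}
Let $H\colon\Set\to\Set$ be a functor. A \emph{coalgebra} is a set $X$
of \emph{states} with a map $\xi\colon X\to HX$. A \emph{morphism}
$h\colon(X,\xi)\to(Z,\zeta)$ is a map with $Hh\cdot\xi=\zeta\cdot h$.
Two states are \emph{behaviourally equivalent} if some morphism
identifies them. A coalgebra is \emph{simple} if all morphisms out of
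it are injective. For instance, coalgebras for the finite powerset
functor $\Potf$ are finitely branching transition systems, and their
behavioural equivalence is bisimilarity.

\begin{assumption}
  We fix a coalgebra $\xi\colon X\to HX$ with $n\ge2$ states, $n$
  finite.
\end{assumption}

\section{An Abstract Algorithm for Behavioural Equivalence}
\label{sec:abstract}

Given a partition of the states, one transition step lets us observe a
new partition.

\begin{lemma}\label{lem:mono}
  If $\ker g\le\ker f$ for maps $f,g$ on $X$, then
  $\ker(Hg\cdot\xi)\le\ker(Hf\cdot\xi)$.
\end{lemma}

\noindent Consequently,
\[
  (\ker f)^+:=\ker(Hf\cdot\xi)
\]
is a well-defined monotone operator on the partitions of $X$. The
algorithm keeps a partition $Q$ together with $P=Q^+$, and transfers
one small block at a time from $P$ to $Q$.

\begin{algorithm}[\cite{DMSW17}]\label{alg}
  Put $Q:=\{X\}$ and $P:=Q^+$. While $P\ne Q$, perform the following
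  \emph{round}:
  \begin{enumerate}[nosep]
  \item Choose $S\in P$ and $C\in Q$ with $S\subseteq C$ and
    $2|S|\le|C|$.
  \item Replace $Q$ by $Q':=(Q\setminus\{C\})\cup\{S,C\setminus S\}$.
  \item Replace $P$ by $(Q')^+$.
  \end{enumerate}
  Return $Q$.
\end{algorithm}

\begin{theorem}[Correctness]\label{thm:correct}
  Algorithm~\ref{alg} maintains $P\le Q$, and both partitions only get
  finer. A choice in Step~1 always exists. For all choices, the
  algorithm terminates and returns the partition into behavioural
  equivalence classes, which carries a simple quotient of $(X,\xi)$.
\end{theorem}

\section{Incremental Refinement by Unzipping}
\label{sec:incr}

Step~3 should compute $(Q')^+$ from $Q^+$ rather than from scratch. The
hypothesis that permits this is the following.

\begin{definition}[\cite{DMSW17}]
  The functor $H$ is \emph{zippable} if for all sets $U,V$ the map
  \[
    \op{unzip}=\langle H(U+{!}),H({!}+V)\rangle\colon
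    H(U+V)\to H(U+1)\times H(1+V)
  \]
  is injective.
\end{definition}

\noindent We apply it to $Q'=\{S,C\setminus S\}+(Q\setminus\{C\})$.
Collapsing the second summand to a point leaves $\chi_S^C$, and
collapsing the first leaves $Q$. This gives:

\begin{lemma}\label{lem:zip}
  If $H$ is zippable, then in every round
  $(Q')^+=Q^+\wedge\ker(H\chi_S^C\cdot\xi)$.
\end{lemma}

\section{Efficient Calculation of Partitions}
\label{sec:eff}

By Lemma~\ref{lem:zip}, a round has to split the blocks of $P$
according to the values of $H\chi_S^C\cdot\xi$. An interface computes
these values while inspecting only edges into $S$.

\begin{definition}[\cite{DMSW17}]
  A \emph{refinement interface} for $H$ consists of sets $A$ of
  \emph{labels} and $W$ of \emph{weights}, maps
  \[
    \op{init}\colon H1\times\Bag A\to W,\qquad
    \op{update}\colon\Bag A\times W\to W\times H3\times W,
  \]
  and, for each finite set $Y$, maps
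  $\flat\colon HY\to\Bag(A\times Y)$ and $w(C)\colon HY\to W$
  ($C\subseteq Y$), such that for all $t\in HY$ and
  $S\subseteq C\subseteq Y$,
  \begin{align*}
    \op{init}\bigl(H{!}(t),\op{fil}_Y(\flat t)\bigr)&=w(Y)(t),\\
    \op{update}\bigl(\op{fil}_S(\flat t),w(C)(t)\bigr)
    &=\bigl(w(S)(t),\,H\chi_S^C(t),\,w(C\setminus S)(t)\bigr).
  \end{align*}
  Here $\op{fil}_S$ keeps the pairs $(a,y)$ with $y\in S$ and forgets
  their second components.
\end{definition}

\noindent The input is the \emph{encoding} of $\xi$. It lists
$\op{type}(x)=H{!}(\xi(x))$ for each state $x$, and one \emph{edge}
$x\xrightarrow{a}y$ for each occurrence of $(a,y)$ in $\flat(\xi(x))$.

\begin{assumption}\label{ass:time}
  The functor $H$ is zippable and has a refinement interface whose
  operations $\op{init}$ and $\op{update}$ take time $\CO(1+|\ell|)$ on
  a bag $\ell$. Elements of $H3$ can be compared in constant time, with
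  respect to some total order. As in~\cite{DMSW17}, we count steps on a
  random access machine on which storing a label, a weight or an
  element of $H1$ or $H3$ has unit cost.
\end{assumption}

\begin{notation}
  Let $m$ be the number of edges, $d(y)$ the number of edges into $y$,
  and $\ell_x(S)$ the bag of labels of the edges from $x$ into $S$. Put
  $w_x(C)=w(C)(\xi(x))$ and $v_x(S,C)=H\chi_S^C(\xi(x))$. The interface
  axioms become
  \begin{align}
    \op{init}(\op{type}(x),\ell_x(X))&=w_x(X),\label{eq:init}\\
    \op{update}(\ell_x(S),w_x(C))
    &=\bigl(w_x(S),\,v_x(S,C),\,w_x(C\setminus S)\bigr).\label{eq:upd}
  \end{align}
\end{notation}

\noindent States without an edge into $S$ can be left alone, for the
following reason.

\begin{lemma}\label{lem:untouched}
  Let $S\subseteq C\in Q$.
  \begin{enumerate}[nosep,label=(\arabic*)]
  \item The maps $x\mapsto v_x(\emptyset,C)$ and $x\mapsto v_x(C,C)$
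    are constant on each block of $Q^+$.
  \item If $x$ has no edge into $S$, then $v_x(S,C)=v_x(\emptyset,C)$
    and $w_x(C\setminus S)=w_x(C)$.
  \end{enumerate}
\end{lemma}

\paragraph{Data structures.}
A block of $P$ is stored as a list of states together with its size,
and a block of $Q$ as the list of the $P$-blocks inside it. The
$Q$-blocks containing at least two $P$-blocks form a worklist. All
these lists are doubly linked, and each member points to its list and
to its entry there. Thus a state or a $P$-block can be inserted or
removed in constant time, including the update of the worklist.
Steps~1 and~2 of a round also take constant time: let $C$ be the head
of the worklist, let $S$ be the smaller of its first two $P$-blocks,
and move $S$ into a new $Q$-block. The algorithm stops when the
worklist is empty. In addition, each edge points to a memory
\emph{cell} holding a weight.

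\begin{definition}[Invariant]
  The cells are \emph{correct for $Q$} if two edges share a cell
  exactly when they have the same source $x$ and their targets lie in
  the same block $D\in Q$, and this cell then holds $w_x(D)$.
\end{definition}

\noindent To \emph{group} a list of states is to divide it into the
classes, called \emph{groups}, on which the array $\op{key}$ is
constant. The initialization and Step~3 are implemented as follows.

\medskip\noindent\textsc{Init}
\begin{enumerate}[nosep,label=(\alph*)]
\item List the incoming and the outgoing edges of each state.
\item For each state $x$, compute
  $u:=\op{init}(\op{type}(x),\ell_x(X))$, point the edges leaving $x$
  to a new cell holding $u$, and compute
  $(\_,\op{key}[x],\_):=\op{update}(\emptyset,u)$.
\item Group $X$. Let $P$ consist of the groups, and put $Q:=\{X\}$.
\end{enumerate}

\medskip\noindent\textsc{Split}$(S)$
\begin{enumerate}[nosep,label=(\alph*)]
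\item Scan the edges into $S$, and distribute them by source $x$ into
  lists $E_x$. Record the sources that occur, and call them
  \emph{touched}.
\item For each touched $x$, let $B$ be its $P$-block, $p$ the cell of
  the first edge of $E_x$, and $u$ the content of $p$. Compute
  \[
    (u_1,\op{key}[x],u_2):=\op{update}(\text{labels of }E_x,\,u),
    \qquad (\_,v,\_):=\op{update}(\emptyset,u).
  \]
  Write $u_2$ into $p$, point the edges in $E_x$ to a new cell holding
  $u_1$, and clear $E_x$. If $\op{key}[x]\ne v$, move $x$ from $B$ to a
  list $L_B$, recording $B$ if $L_B$ was empty.
\item For each recorded $B$, group $L_B$, make the groups new
  $P$-blocks in the $Q$-block of $B$, and clear $L_B$. Delete $B$ if it
  has become empty.
\end{enumerate}

\begin{lemma}\label{lem:impl}
  \begin{enumerate}[nosep,label=(\arabic*)]
  \item \textsc{Init} yields $P=\{X\}^+$ and cells that are correct for
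    $\{X\}$. Apart from grouping, it takes time $\CO(m+n)$.
  \item If a round starts with $P=Q^+$ and cells correct for $Q$, then
    \textsc{Split}$(S)$ yields $P=(Q')^+$ and cells correct for $Q'$.
    Apart from grouping, the round takes time
    $\CO\bigl(\sum_{y\in S}(1+d(y))\bigr)$.
  \end{enumerate}
\end{lemma}

\noindent For grouping we use merge sort, fusing equal keys as soon as
they meet.

\begin{lemma}[cf.~\cite{MS76}]\label{lem:sort}
  A list of $k\ge1$ states can be grouped in time
  $\CO\bigl(k+\sum_G|G|\log(k/|G|)\bigr)$, where $G$ ranges over the
  resulting groups.
\end{lemma}

\noindent All costs are now paid for by the potential
\[
  \Phi=\sum_{y\in X}\log\bigl|[y]_P\bigr|
      +\sum_{y\in X}(1+d(y))\log\bigl|[y]_Q\bigr|.
\]
No summand ever increases, because $P$ and $Q$ only get finer. Consider
one round.
\begin{itemize}
\item The $Q$-block of each $y\in S$ shrinks from $C$ to $S$, so at
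  least by half. The second sum therefore drops by at least
  $\sum_{y\in S}(1+d(y))$. This pays for the work in
  Lemma~\ref{lem:impl}(2). It also pays for the terms $k=|L_B|$ in
  Lemma~\ref{lem:sort}, since every touched state has an edge into $S$.
\item If $G$ is a group of $L_B$, then the $P$-block of each member of
  $G$ shrinks from size at least $|L_B|$ to size $|G|$. These members
  lower the first sum by at least $|G|\log(|L_B|/|G|)$, which pays for
  the term of $G$ in Lemma~\ref{lem:sort}.
\end{itemize}
So the time for a round is at most a constant times the drop in $\Phi$.
If we regard \textsc{Init} as starting from $P=Q=\{X\}$, the second
item applies to its grouping too, and \textsc{Init} costs $\CO(m+n)$
plus a constant times the drop in $\Phi$. The potential starts at
$\sum_y(2+d(y))\log n=(2n+m)\log n$. By Lemma~\ref{lem:impl} and
Theorem~\ref{thm:correct}, the run ends with $P=Q$ equal to the
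partition into behavioural equivalence classes $[y]$, so that
$\Phi=\sum_y(2+d(y))\log|[y]|\ge0$. Summing the drops, we have proved:

\begin{theorem}\label{thm:main}
  Under Assumption~\ref{ass:time}, Algorithm~\ref{alg}, implemented by
  \textsc{Init} and \textsc{Split}, computes the quotient modulo
  behavioural equivalence of a coalgebra with $n$ states and $m$ edges
  in time
  \[
    \CO\Bigl(m+n+\sum_{y\in X}(1+d(y))\log\frac{n}{|[y]|}\Bigr)
    \ \subseteq\ \CO((m+n)\log n).
  \]
\end{theorem}

\noindent The argument applies to every choice of $S$ allowed in
Step~1. The splitting procedure of~\cite{DMSW17} performs the same
operations as ours, with two differences. First, it arranges the
touched states by block and computes $v$ once per block; by
Lemma~\ref{lem:untouched}(1) this gives the same values. Second, it
groups differently. In linear time~\cite{BM91}, it finds a
\emph{possible majority candidate}, a key that is held by more than
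half of the list whenever such a key exists. It sets aside the states
with this key, and sorts the others by an arbitrary $\CO(k\log k)$
algorithm. This variant is covered as well:

\begin{proposition}\label{prop:pmc}
  The bound $\CO((m+n)\log n)$ also holds if grouping is done with a
  possible majority candidate.
\end{proposition}

\begin{example}
  With the interfaces constructed in~\cite{DMSW17},
  Theorem~\ref{thm:main} applies to transition systems, Markov chains
  and deterministic automata over a fixed alphabet. In each case the
  run time drops to $\CO(m+n)$ on inputs whose equivalence classes all
  contain a fixed positive fraction of the states.
\end{example}

\section{Conclusions and Future Work}

We have derived the $\CO((m+n)\log n)$ bound for generic partition
refinement from four small facts: the operator $(-)^+$ is monotone;
unzipping a partition separates new from old information; states
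without an edge into $S$ need no work; and merge sort is cheap unless
it produces small groups. The proof concerns set functors, as the
theorem does. We have not revisited the results of~\cite{DMSW17} on
general categories and general selection routines, which the theorem
turns out not to need. The reduction for composite functors
in~\cite{WDMS20} produces a functor satisfying the hypotheses of the
theorem, and so can be used unchanged. A natural next step is a
machine-checked proof that includes the run time.

\appendix
\section{Deferred Proofs}\label{app}

\subsection*{Details for Section~\ref{sec:abstract}}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
  As $f$ is constant on the fibres of $g$ and $X\ne\emptyset$, we have
  $f=r\cdot g$ for some map $r$. Hence
  $Hf\cdot\xi=Hr\cdot(Hg\cdot\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
  Let $h\colon(X,\xi)\to(Z,\zeta)$ be any morphism, and $K=\ker h$.
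  From $Hh\cdot\xi=\zeta\cdot h$ we get $K\le K^+$. We show that
  $P\le Q$ and $K\le Q$ hold between rounds. Both are trivial for
  $Q=\{X\}$. If they hold at the start of a round, then $P\le Q'\le Q$,
  because $S$ is a block of $P$. Monotonicity now gives
  \[
    (Q')^+\le Q^+=P\le Q'
    \qquad\text{and}\qquad
    K\le K^+\le Q^+=P\le Q'.
  \]
  So both inequalities persist, and both partitions get finer.

  If $P\ne Q$, some $C\in Q$ contains two blocks of $P$, and the
  smaller one is a valid choice of $S$. Every round adds a block to
  $Q$, so the algorithm stops, and then $Q^+=Q$. For the quotient map
  $q\colon X\to Q$ this means that $Hq\cdot\xi$ is constant on the
  fibres of $q$. Thus $Hq\cdot\xi=\bar\xi\cdot q$ for some
  $\bar\xi\colon Q\to HQ$, that is, $q$ is a morphism. Since also
  $\ker h\le Q$ for every morphism $h$ out of $(X,\xi)$, the blocks of
  $Q$ are the behavioural equivalence classes. For any morphism $g$ out
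  of $(Q,\bar\xi)$ we obtain $\ker(g\cdot q)\le Q$, so $g$ is
  injective.
\end{proof}

\subsection*{Details for Section~\ref{sec:incr}}

\begin{proof}[Proof of Lemma~\ref{lem:zip}]
  Let $U=\{S,C\setminus S\}$ and $V=Q\setminus\{C\}$, and let
  $q\colon X\to Q'=U+V$ be the quotient map. Then $a=(U+{!})\cdot q$
  has the same kernel as $\chi_S^C$, and $b=({!}+V)\cdot q$ has kernel
  $Q$. Since $\op{unzip}$ is injective,
  \[
    (Q')^+=\ker(\op{unzip}\cdot Hq\cdot\xi)
    =\ker(Ha\cdot\xi)\wedge\ker(Hb\cdot\xi)
    =(\ker\chi_S^C)^+\wedge Q^+.\qedhere
  \]
\end{proof}

\subsection*{Details for Section~\ref{sec:eff}}

\begin{proof}[Proof of Lemma~\ref{lem:untouched}]
  (1) The maps $\chi_\emptyset^C$ and $\chi_C^C$ are constant on the
  blocks of $Q$; apply Lemma~\ref{lem:mono}.

  (2) We have $\ell_x(S)=\ell_x(\emptyset)$, so the instances
  of~\eqref{eq:upd} for $S$ and for $\emptyset$ have the same left-hand
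  side. Compare the last two components on the right.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
  (1) By~\eqref{eq:init}, $u=w_x(X)$, so the cells are correct.
  By~\eqref{eq:upd}, $\op{key}[x]=v_x(\emptyset,X)$. As
  $\chi_\emptyset^X$ is constant, the groups form $\{X\}^+$. Each state
  costs constant time plus time linear in its number of edges.

  (2) For a touched state $x$, all edges from $x$ into $C$ share the
  cell $p$, which holds $u=w_x(C)$ and is changed only when $x$ is
  processed. The labels of $E_x$ form $\ell_x(S)$. So
  \eqref{eq:upd} gives
  \[
    u_1=w_x(S),\quad \op{key}[x]=v_x(S,C),\quad
    u_2=w_x(C\setminus S),\quad v=v_x(\emptyset,C).
  \]

  \emph{Cells.} Afterwards, the edges from a touched $x$ into $S$ have
  a cell of their own holding $w_x(S)$, and those into $C\setminus S$
  keep $p$, now holding $w_x(C\setminus S)$. The edges from an
  untouched $x$ into $C$ all end in $C\setminus S$, and their cell
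  holds $w_x(C)=w_x(C\setminus S)$ by Lemma~\ref{lem:untouched}(2).
  Edges into other blocks are unaffected. Hence the cells are correct
  for $Q'$.

  \emph{Blocks.} Let $B$ be a block of $P$ at the start of the round,
  and let $v_B$ be the common value of $v_x(\emptyset,C)$ for $x\in B$
  (Lemma~\ref{lem:untouched}(1)). A state $x$ stays in $B$ exactly if
  $v_x(S,C)=v_B$: for touched $x$ this is the test in~(b), and for
  untouched $x$ it is Lemma~\ref{lem:untouched}(2). The other states
  are grouped by $v_x(S,C)$. The new partition is therefore
  $Q^+\wedge\ker(H\chi_S^C\cdot\xi)$, which is $(Q')^+$ by
  Lemma~\ref{lem:zip}.

  \emph{Time.} Steps~1 and~2 of the round take constant time. Part~(a)
  visits each $y\in S$ and each edge into $S$ once. Apart from
  grouping, (b) and~(c) spend $\CO(|E_x|)$ on each touched $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
  Copy the list into an array. A recursive call on a segment returns
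  the groups of that segment, as linked lists ordered by key. A segment
  of length one is trivial. A longer one is halved, and the two results
  are merged; when two groups have the same key, they are concatenated
  in constant time. The work in a call, excluding its subcalls, is thus
  proportional to the number of final groups $G$ that meet its segment.

  Fix $G$, and put $g=|G|$. At depth $i$, where
  $0\le i\le\lceil\log k\rceil$, there are at most $2^i$ segments, and
  they are disjoint. So $G$ meets at most $\min(2^i,g)$ of them. The
  depths with $2^i\le g$ contribute less than $2g$ in total. There are
  $\lceil\log k\rceil-\lfloor\log g\rfloor<2+\log(k/g)$ further depths,
  each contributing at most $g$. Hence $G$ meets at most
  $4g+g\log(k/g)$ segments. Sum over $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pmc}]
  The potential still pays for everything except the sorting itself,
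  and the sorting in \textsc{Init} takes time $\CO(n\log n)$. Call a
  state \emph{divided} in a round if it has edges into both $S$ and
  $C\setminus S$. The number of pairs $(x,D)\in X\times Q$ with an edge
  from $x$ into $D$ never decreases, is at most $m$, and grows by one
  with each division. So there are at most $m$ divisions in the whole
  run.

  If $x\in L_B$ is not divided, then $\ell_x(S)=\ell_x(C)$, and
  \eqref{eq:upd} gives $\op{key}[x]=v_x(C,C)$. By
  Lemma~\ref{lem:untouched}(1), all such $x$ share one key. Suppose
  that $c$ members of $L_B$ are divided. Either the others are more
  than half of $L_B$ and are set aside, or $|L_B|\le2c$. In both cases
  at most $\min(2c,n)$ states are sorted, in time $\CO(c\log n)$. The
  total is $\CO(m\log n)$.
\end{proof}

\end{document}
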